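# Electrons in a Magnetic Field Gradient. The Shape of Every Dispersion Curve with Spin and Parabolic Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the shape of all dispersion curves of a 2-dimensional electron gas in a linearly varying magnetic field. The Zeeman coupling, a transverse electric field and a parabolic confining potential may have any strength. We prove that every band is strictly convex wherever it is not rising. With confinement, each band therefore has exactly one critical point, a nondegenerate minimum. Without confinement the same holds for band $n=0,1,\dots$ if and only if $2n+1>|\gamma|$, where $\gamma$ is the dimensionless tilt due to the spin and the electric field. The remaining bands are strictly decreasing and convex. This fixes the form of the Fermi sea and all singularities of the electron and current densities as functions of the Fermi energy in a confined system.

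## I. Introduction

Near a line where a perpendicular magnetic field changes sign, electrons move along snake orbits. Further away they drift in the opposite direction. The competition between these motions determines the bands of a 2-dimensional electron gas in a field gradient [1]. Hofstetter, Taylor and MacKinnon [2] included spin and confinement, and related the structure of the electron and current densities to the occupation of the bands. Their analytical dispersion curves hold only for large wave numbers and without confinement. The region of the band minima was treated numerically.

Rigorous work has concentrated on the spinless, unconfined problem, known as the Montgomery operator [3]. Uniqueness of the minimum of its lowest band was established in Refs. [4,5]. Helffer and Léautaud [6] proved that the lowest band and all sufficiently high bands have a single, nondegenerate critical point. They gave a numerically assisted proof for the second band and conjectured the property for all bands (see also Ref. [7]). Their analysis of the low bands uses reflection symmetry, which the Zeeman term destroys. For the corresponding Dirac problem, numerical and Gaussian approximations are given in Ref. [8].

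Here we treat every band for an arbitrary asymmetry, and we control the curvature on the whole descending branch. This stronger property allows us to include parabolic confinement of any strength and position. The statement conjectured in Ref. [6] corresponds to the single symmetric, unconfined member of this family. No numerical calculation is used.

## II. Model

We take the Hamiltonian of Ref. [2],
$$
H=\frac{(\mathbf p-e\mathbf A)^2}{2m^*}-\frac{g^*e}{2m_e}\,\mathbf S\cdot\mathbf B+V_c(y),\qquad
\mathbf A=\left(\tfrac12B_1y^2+B_0y,\,0,\,0\right), \tag{1}
$$
but with a parabolic potential $V_c$. We orient the axes so that $eB_1>0$ and put the origin on the line $B=0$, which removes $B_0$. Lengths are measured in units of $l=(\hbar/eB_1)^{1/3}$ and energies in units of $\hbar^2/2m^*l^2$.

Up to a constant, $V_c=\omega y^2+by$ with $\omega\ge0$. The coefficient $b$ accounts for an electric field and for the offset between the centre of the wire and the line $B=0$. At wave number $\kappa$ along $x$, the operator is
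$$
-\partial_y^2+\left(\tfrac12y^2-\kappa\right)^2+\omega y^2+\gamma y,\qquad \gamma=b\pm\zeta,\quad \zeta=\frac{g^*m^*}{2m_e}, \tag{2}
$$
where the sign labels the spin.

Let $\lambda_0<\lambda_1<\dots$ be the eigenvalues of
$$
\mathcal H(k,\gamma)=-\partial_y^2+f^2+\gamma y,\qquad f=\tfrac12y^2-k. \tag{3}
$$
They are simple and analytic in $(k,\gamma)$. Completing the square shows that the bands of (2) are
$$
E_n(\kappa)=\lambda_n(\kappa-\omega,\gamma)+2\omega\kappa-\omega^2. \tag{4}
$$
With $u_n$ the real normalised eigenfunctions of (2), the electron and current densities are, in reduced units,
$$
\rho=\sum_{n,\pm}\int_{E_n\le E_F}\frac{d\kappa}{2\pi}\,u_n^2,\qquad
j=\sum_{n,\pm}\int_{E_n\le E_F}\frac{d\kappa}{2\pi}\left[\left(\kappa-\tfrac12y^2\right)u_n^2\pm\zeta u_nu_n'\right]. \tag{5}
$$
Primes on $\lambda_n$ and $E_n$ refer to the wave number. Primes on other functions refer to the spatial variable.

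**Theorem.** *For every $n\ge0$ and all real $k$ and $\gamma$,*
$$
\lambda_n'(k,\gamma)\le0\quad\Longrightarrow\quad\lambda_n''(k,\gamma)>0. \tag{6}
$$

## III. Method

We drop the index $n$ and write $\langle\cdot\rangle$ for the mean in the eigenstate $u$ of (3). By the reflection $y\to-y$ we may assume $\gamma\ge0$. We work at a point where
$$
\beta=-\lambda'/2=\langle f\rangle\ge0,
$$
the second equality being the Feynman–Hellmann formula. The aim is to write $\lambda''$ as the integral of a positive function. For $k\le0$ or $\gamma\le1$ this can be done directly. In the remaining case we first pass to a dual equation.

### A. Level curves of a Riccati variable

Let $w(x,\epsilon)$ be a smooth family of real nonzero solutions of $w_{xx}+qw=0$, and let $\psi(x,\epsilon)$ be a given function. The variable $\eta=w_x/w+\psi$ obeys
$$
\eta_x=-P,\qquad P(\eta,x,\epsilon)=(\eta-\psi)^2+q-\psi_x. \tag{7}
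$$
Partial derivatives of $P$ with respect to $x$ and $\epsilon$ are always taken at fixed $\eta$. The functions
$$
W=w^2P=w_x^2+(q-\psi_x)w^2,\qquad G=-w^2\eta_\epsilon \tag{8}
$$
are regular at the nodes of $w$. Since $P_\eta=2w_x/w$, they satisfy
$$
W_x=w^2P_x,\qquad G_x=w^2P_\epsilon. \tag{9}
$$

Where $W>0$, the level curves of $\eta$ are graphs $x(\epsilon)$. This includes the nodes, where $1/\eta$ is a regular variable. Denoting derivatives along these curves by dots, we have
$$
\dot x=-a,\qquad a=\frac GW,\qquad
S:=W\ddot x=w^2\left(\eta_{\epsilon\epsilon}-2a\eta_{x\epsilon}+a^2\eta_{xx}\right). \tag{10}
$$

Now differentiate $\partial x/\partial\eta=-1/P$ twice with respect to $\epsilon$, and use $\partial_x=-P\partial_\eta$. The first derivative gives $a_x=(P_\epsilon-aP_x)/P$. The second gives
$$
(\ddot x)_x=2a_x^2-\left(P_{\epsilon\epsilon}-2aP_{x\epsilon}+a^2P_{xx}+P_x\ddot x\right)/P.
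$$
With (9) this becomes
$$
S_x=2Wa_x^2-w^2\left(P_{\epsilon\epsilon}-2aP_{x\epsilon}+a^2P_{xx}\right). \tag{11}
$$
The function $S$ has no singularity at the nodes, so (11) can be integrated for excited states too. It suffices that $\psi$ be $C^2$ and piecewise $C^3$ in $x$.

### B. Single well, or weak tilt

We take $x=y$, $\epsilon=k$, $w=u$ and $\psi=-cf$. Here $c=0$ if $k\le0$, and $c=\gamma$ if $k>0$ and $\gamma\le1$. Then
$$
P=\lambda+(\eta+cf)^2-f^2-(\gamma-c)y.
$$
Set $\sigma=1+ya$ and $L=fu^2-cuu'$. Provided $W>0$, integration of (11) gives
$$
\lambda''=\int\left[2Wa'^2+2(1-c^2)\sigma^2u^2+2a^2L\right]dy. \tag{12}
$$

To see that there are no boundary terms, recall the standard asymptotics for polynomial potentials [9]. As $y\to\pm\infty$, $u'/u$ has an expansion in descending powers of $y$ that starts with $\mp y^2/2$ and can be differentiated in $y$ and $k$. Thus $\eta$ grows like $y^2$, except for $c=\gamma=1$ and $y\to-\infty$. In that case $\eta\sim-\lambda/y^2$, with $\lambda>0$ as shown below. In all cases $a=\eta_k/\eta_y$ and $S/u^2$ are polynomially bounded, while $u$ decays faster than exponentially.

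*The case $k\le0$.* The potential $V=f^2+\gamma y$ is strictly convex and $W'=-V'u^2$. Hence $W$ first increases from $0$ and then decreases to $0$, so $W>0$. Since $L=fu^2\ge0$, the right side of (12) is positive.

*The case $k>0$, $0\le\gamma\le1$.* Here $\lambda>0$. Indeed, the quadratic form of $\mathcal H$ is a convex combination of $\|u'-fu\|^2$ and $\|u'+fu\|^2$, and neither vanishes on a nonzero square integrable function. Put $M=W+yG=\sigma W$. Then $W=u'^2+(\lambda-f^2)u^2$ and
$$
W'=-2yL,\qquad G'=2L-2\beta u^2,\qquad M'=G-2\beta yu^2. \tag{13}
$$
The functions $W$, $G$ and $M$ tend to zero at infinity. We show that $W>0$ and $M>0$.

On the closed set $\{W\le0\}$ we have $|u'|<|fu|$, so $L$ is nonzero and has the sign of $f$. A component of this set on which $f>0$ avoids the origin, and on it $W$ decreases strictly with $|y|$. It would therefore extend to infinity, contradicting $W\to0$.

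A component on which $f<0$ is a compact interval $[y_-,y_+]$ with $W(y_\pm)=0$ and $W'(y_-)\le0\le W'(y_+)$. Since $W'$ has the sign of $y$ there, $y_-\le0\le y_+$. So there is at most one component.

Next, if $y_0>0$ and $W>0$ on $[y_0,\infty)$, then $M>0$ on this half-line. For at any of its points where $M\le0$ we would have $G<0$ and $M'<0$, and $M$ could not tend to zero. The mirror statement holds on the left.

Suppose now that the component $[y_-,y_+]$ exists. On it $G'<0$, so $G(y_+)\le0$ or $G(y_-)\ge0$. In the first case $M(y_+)\le0$, and $G<0$ and $M'<0$ just to the right of $y_+$. This contradicts the preceding paragraph. The second case is symmetric. Hence $W>0$ everywhere, and consequently $M>0$ and $\sigma>0$.

From (13) we obtain $Wa'=\sigma G'+2\beta(\sigma-1)u^2$. Together with $\sigma'=a+ya'$, this yields
$$
a^2G'=\left(\frac{a^2G}{1+\sigma}\right)'+W\,\frac{a^4-2a^2a'}{(1+\sigma)^2}-2\beta\,\frac{\sigma-1}{\sigma+1}\,a^2u^2. \tag{14}
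$$
Inserting $2L=G'+2\beta u^2$ and (14) into (12), we find
$$
\lambda''=\int\left\{W\left[\left(2-\frac1{(1+\sigma)^2}\right)a'^2+\frac{(a'-a^2)^2}{(1+\sigma)^2}\right]+2(1-\gamma^2)\sigma^2u^2+\frac{4\beta a^2u^2}{1+\sigma}\right\}dy. \tag{15}
$$
Every term is nonnegative. The first vanishes identically only if $a\equiv0$. That would imply $\gamma u'=(f-\beta)u$, which has no nonzero square integrable solution. Therefore $\lambda''>0$.

### C. The dual equation

For $\gamma>1$ the second term of (15) has the wrong sign. We turn the tilt into a repulsive centrifugal barrier by means of the Fourier duality between double wells and radial oscillators, due to Buslaev and Grecchi [10]. The form we need is a real phase condition, close in spirit to the relations for Stokes multipliers in Refs. [9,11]. We derive it here.

Let $p=(\gamma-1)/2>0$ and $\ell=p(p+1)$, and consider
$$
v''+qv=0,\qquad q=r-2k+\frac\lambda r-\frac{\ell}{r^2},\qquad r>0. \tag{16}
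$$
Let $v=r^{p+1}(1+O(r))$ be the regular solution. The standard theory of irregular singular points [12] provides a solution
$$
v_+=r^{-1/4}\exp\left[i\left(\tfrac23r^{3/2}-2kr^{1/2}\right)\right]\left(1+O(r^{-1/2})\right), \tag{17}
$$
with this behaviour for $-2\pi/3<\arg r<4\pi/3$. The expansion can be differentiated in $r$, $k$ and $\lambda$. For $0<\arg r<2\pi/3$, every solution independent of $v_+$ grows exponentially.

**Lemma.** *If $\lambda$ is an eigenvalue of $\mathcal H(k,\gamma)$, then for some real $C\neq0$*
$$
v=C\,\mathrm{Im}\left[e^{i\pi(1/4-p)}v_+\right],\qquad r>0. \tag{18}
$$

*Proof.* The function $\phi=e^{y^3/6-ky}u$ solves
$$
\phi''-2f\phi'-(1+\gamma)y\phi+\lambda\phi=0.
$$
It is $O(y^{-1-\gamma})$ at $+\infty$ and decays faster than exponentially at $-\infty$. Its transform $\chi(r)=\int e^{ry}\phi\,dy$ is therefore holomorphic for $\mathrm{Re}\,r<0$, continuous up to the imaginary axis, and bounded on that axis. It is nonzero and real on the negative axis. Integration by parts gives
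$$
r\chi''+(1-\gamma)\chi'+(r^2-2kr+\lambda)\chi=0. \tag{19}
$$
So $\chi$ continues to $0<\arg r<2\pi$, and $r^{-p}\chi$ solves (16).

Boundedness on the ray $\arg r=\pi/2$ forces $\chi=C_1r^pv_+$. On the ray $\arg r=\pi$ the exponent in (17) is real, and so is $\chi$. Hence $C_1$ is a real multiple of $e^{i\pi(1/4-p)}$.

The Frobenius exponents of (19) at the origin are $0$ and $\gamma$. Every solution is thus an entire function plus a multiple of $r^pv$ or, for integer $\gamma$, of $r^pv\ln(-r)$. The jump of $\chi$ across the positive axis is therefore a multiple of $r^pv$. By reflection this jump equals $2i\,\mathrm{Im}\,\chi(r+i0)$, which proves (18). ∎

### D. Strong tilt

Let $k>0$ and $\gamma>1$. We follow $v$ along the band $\lambda=\lambda(k)$, with parameter $\epsilon=-2k$. At the point under study,
$$
q_\epsilon=1+\beta/r,\qquad q_{\epsilon\epsilon}=\lambda''/4r.
$$
Keeping $\beta$ fixed at its value there, we introduce
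$$
z=r+\beta,\qquad \xi=\beta/z,\qquad h=1-\xi,\qquad dx=dr/h,\qquad w=v/\sqrt h.
$$
Primes now denote $d/dr$.

Write $R(r)=r^2q=r^3-2kr^2+\lambda r-\ell$ as $z^3+c_2z^2+c_1z-\Gamma$, so that
$$
c_1=3\beta^2+4k\beta+\lambda,\qquad \Gamma=\ell+\beta(\beta^2+2k\beta+\lambda).
$$
Then $w_{xx}+\tilde qw=0$, where
$$
\tilde q=h^2q+\tfrac12hh''-\tfrac14h'^2=z+c_2+\frac{c_1}z-\frac\Gamma{z^2}-\frac\beta{z^3}+\frac{3\beta^2}{4z^4}. \tag{20}
$$
Part 1 of the Appendix shows that
$$
\Gamma>0,\qquad\text{and}\qquad \beta^3\le\lambda\beta+2\ell\quad\text{if }\Gamma<\tfrac32. \tag{21}
$$

We apply Sec. III A to $w$, with $\psi$ independent of $\epsilon$ and $\psi'=-J(\xi)/z^2$, where
$$
J=\begin{cases}\frac12(2\xi-1)^2&\text{if }\Gamma<\frac32\text{ and }\xi>\frac12,\\[2pt] 0&\text{otherwise.}\end{cases} \tag{22}
$$
Thus $P=(\eta-\psi)^2+\tilde q+hJ/z^2$ and $P_\epsilon=h$. Equations (9) become $G'=w^2$ and $W'=w^2P_r$. We also have $W\ge W_0:=w_x^2+\tilde qw^2$, with equality at the nodes.

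*Behaviour at the ends.* By (18), each node of $v$ moves so that
$$
\arg v_+=\tfrac23r^{3/2}+\epsilon r^{1/2}+O(r^{-1/2})
$$
stays constant. Implicit differentiation gives $\dot r=-1+O(1/r)$ and $\ddot r=O(1/r)$, and the same estimates hold for $\dot x$ and $\ddot x$. Since $W=O(r^{1/2})$ at the nodes, both $S$ and $W_0-G=W(1-a)$ tend to zero along the sequence of nodes.

Near the origin, $\nu=rv'/v$ is smooth and $\nu(0)=p+1$. Moreover $\eta=(\nu-\xi/2)/z+\psi$.

- If $\beta>0$, then $\eta$ is smooth up to $r=0$ and $w^2=O(r^{2p+1})$.
- If $\beta=0$, then $W\sim(p+1)r^{2p}$, $G=O(r^{2p+3})$ and $a=O(r^3)$.

In both cases $W$, $W_0$ and $G$ vanish at the origin. In particular $G=\int_0^rw^2\,dr>0$.

*The bound $0<a<1$.* We have $(W_0-G)'=-Yw^2/z^2$, where $Y=z^2(1-\tilde q')$. From (20),
$$
z^2Y'=2\Gamma+6\xi-9\xi^2.
$$
If $\beta=0$ or $\Gamma\ge3/2$, then $Y$ is strictly increasing. Otherwise $Y$ first decreases and then increases, and by (21) it starts from
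$$
Y(0)=(\beta^3-\lambda\beta-2\ell)/\beta\le0.
$$
In either case $Y$ changes sign at most once, from negative to positive. As $W_0-G$ vanishes at the origin and tends to zero along the nodes, it is positive. Hence $W>G>0$ and $0<a<1$.

*The curvature.* Define $\mathcal R=2z^3-(z^2\partial_r)^2P$, so that $P_{rr}=2(1-P_r)/z-\mathcal R/z^4$. Equation (11) reads
$$
S'=2hWa'^2-\frac{\lambda''v^2}{4r}+\left(2ah'-\frac{2ha^2}z\right)G'+a^2\left(\frac{2h}z-h'\right)W'+\frac{\mathcal Ra^2v^2}{z^4}.
$$
Substitute $G'=a'W+aW'$ and put
$$
T=S-Wa^2\left[h'+2h(1-a)/z\right].
$$
The terms containing $W'$ cancel in $T'$. Using $h''=-2\xi/z^2$ and $(h/z)'=(\xi-h)/z^2$, we are left with
$$
T'=-\frac{\lambda''v^2}{4r}+\frac{2W}{z^2}\left[h\big(za'-a(1-a)\big)^2+a^3(1-ha)\right]+\frac{\mathcal Ra^2v^2}{z^4}. \tag{23}
$$
To evaluate $\mathcal R$ we use $(z^2\partial_r)^2z^{-m}=m(m-1)z^{2-m}$ in (20). For the terms containing $J$, which occur only if $\beta>0$, we use $z^2\partial_r=-\beta\partial_\xi$. The result is
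$$
\mathcal R=2\Gamma+6\xi-9\xi^2+(2\nu-\xi)\xi J_\xi-2J^2-(\xi^2hJ)_{\xi\xi}. \tag{24}
$$
Part 2 of the Appendix shows that $\mathcal R>0$.

By (10) and the estimates above, $T$ tends to zero at the origin and along the nodes. Integrating (23) gives
$$
\frac{\lambda''}4\int_0^\infty\frac{v^2}r\,dr=\int_0^\infty\left\{\frac{2W}{z^2}\left[h\big(za'-a(1-a)\big)^2+a^3(1-ha)\right]+\frac{\mathcal Ra^2v^2}{z^4}\right\}dr>0. \tag{25}
$$
The integral on the left converges by (17) and (18). This completes the proof of the Theorem. ∎

## IV. Results

We can now describe all the bands of the model.

**Corollary.** *Let $\omega\ge0$, $\gamma\in\mathbb R$ and $n\ge0$.*

*(i) If $\omega>0$ or $2n+1>|\gamma|$, then $E_n$ has exactly one critical point $\kappa_n$. It is the global minimum, and $E_n''>0$ on $(-\infty,\kappa_n]$.*

*(ii) If $\omega=0$ and $2n+1\le|\gamma|$, then $E_n'<0$ and $E_n''>0$ on the whole line.*

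*Proof.* By (4), $E_n'\le0$ implies $\lambda_n'\le-2\omega\le0$, and hence $E_n''>0$. So $E_n'$ has at most one zero, and is positive to the right of it. It remains to decide whether this zero exists.

For $k<0$ we have $\lambda_n\ge k^2-\text{const}$, so $E_n\to+\infty$ as $\kappa\to-\infty$.

For $k\to+\infty$ we use Simon's theorem on the harmonic approximation [13]. Let $U\ge0$ be smooth and bounded away from zero at infinity, with finitely many zeros, all nondegenerate. Let $U_1$ be smooth and bounded. Then, as $\Lambda\to\infty$, the ordered eigenvalues of $\Lambda^{-1}(-\partial^2+\Lambda^2U+\Lambda U_1)$ converge to the ordered levels of the harmonic oscillators at the wells, each shifted by the local value of $U_1$.

With $y=\sqrt k\,t$, our problem has $\Lambda=k^{3/2}$, $U=(t^2/2-1)^2$ and $U_1=\gamma t$. The tails of $U_1$ can be cut off and absorbed into $U$ away from the wells. This encloses the operator between two others that satisfy the hypotheses and have the same limiting levels. Therefore
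$$
\lambda_n(k,\gamma)/\sqrt{2k}\to\mu_n, \tag{26}
$$
where $\mu_0\le\mu_1\le\dots$ are the numbers $2m+1\pm\gamma$, $m\ge0$, arranged in order. These are the leading terms of the double-well approximation of Ref. [2]. The sign of $\mu_n$ is that of $2n+1-|\gamma|$.

In case (i), (4) and (26) give $E_n\to+\infty$, so the minimum exists. If $\omega=0$ and $2n+1<|\gamma|$, then $E_n\to-\infty$, so $E_n'$ has no zero. If $\omega=0$ and $2n+1=|\gamma|$, continuity in $\gamma$ gives $E_n'\le0$ everywhere. A zero of $E_n'$ would be followed by positive values, so again there is none. ∎

The hypothesis in (6) is sharp. For $2n+1>|\gamma|$ the slope $\lambda_n'$ is positive beyond the minimum, while $\lambda_n=O(\sqrt k)$. There are therefore points with $\lambda_n''<0$ and an arbitrarily small positive slope.

Consider next the Fermi sea. We assume that $\omega>0$, or that $|\gamma|<1$ for both spins. The latter holds for the unconfined GaAs model of Ref. [2], where $|\gamma|=0.067$. Each occupied band is then filled on a single bounded interval of $\kappa$, and for a given spin these intervals are nested. If $N$ bands of that spin have their minimum below $E_F$, the number of occupied states as a function of $\kappa$ rises in exactly $N$ unit steps and then falls in exactly $N$. No band develops a second pocket, even when the effective potential is an asymmetric double well. The number of right-moving channels, and with it the ballistic conductance, never decreases with $E_F$.

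Under the same assumption only finitely many bands are occupied, and the Fermi points depend analytically on $E_F$ away from the minima $E_n^0=E_n(\kappa_n)$. At fixed $y$, the densities (5) are thus analytic in $E_F$ except at these energies. For small $\Delta=E_F-E_n^0>0$, the new band contributes
$$
\begin{pmatrix}\delta\rho\\ \delta j\end{pmatrix}
=\frac1\pi\sqrt{\frac{2\Delta}{E_n''(\kappa_n)}}
\left[\begin{pmatrix}u_n^2\\ (\kappa_n-\frac12y^2)u_n^2\pm\zeta u_nu_n'\end{pmatrix}+O(\Delta)\right], \tag{27}
$$
with $u_n$ taken at $\kappa_n$. Each band therefore has exactly one threshold, always with exponent $1/2$.

The condition $E_n'(\kappa_n)=0$ gives $\kappa_n=\langle y^2\rangle/2>0$. The leading orbital current in (27) consequently flows in exactly three strips of alternating direction, separated by $y=\pm\sqrt{2\kappa_n}$. Its integral is zero.

Without confinement, part (ii) shows that one band becomes unidirectional each time $|\gamma|$ reaches an odd integer. The first such value, $\gamma=1$, also describes massless Dirac electrons. The square of
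$$
\begin{pmatrix}0&\partial_y+f\\-\partial_y+f&0\end{pmatrix}
$$
is $\mathcal H(k,1)\oplus\mathcal H(k,-1)$, so the Dirac bands are $\pm\sqrt{\lambda_n(k,1)}$. The two bands nearest to zero energy are strictly monotone. Every other band has exactly one critical point, which is nondegenerate.

## V. Conclusions

We have shown that the dispersion curves in a linearly varying magnetic field are strictly convex wherever they do not rise, for every band and every tilt. This gives a complete classification of their critical points for arbitrary $g$-factor, background field, transverse electric field and parabolic confinement. It also determines the steps in the band occupation and the thresholds of the electron and current densities.

The proof uses the quartic form of the effective potential. It does not cover the exponential walls used numerically in Ref. [2], nor interactions between the electrons.

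## Appendix

Throughout, $k>0$, $\gamma>1$ and $\beta\ge0$.

**1. Proof of (21).** Put
$$
\bar y=\langle y\rangle,\qquad K=\|u'\|^2,\qquad F=\langle(f-\beta)^2\rangle,\qquad X=\beta\bar y+p,
$$
and
$$
Q=\|u'-(f-\beta)u\|^2=K+F+\bar y.
$$
Then $\lambda=Q+\beta^2+2p\bar y$ and $\langle y^2\rangle=2k+2\beta$. Substitution gives
$$
\Gamma=p+\beta Q+\langle(\beta y+p)^2\rangle\ge p+X^2>0,
$$
$$
\lambda\beta+2\ell-\beta^3=\beta Q+2p(1+X).
$$
The last expression is nonnegative if $X\ge-1$.

Suppose that $X<-1$ and $\Gamma<3/2$. Then $p<1/2$ and $|X|<\sqrt{3/2}$, so $2p(1+X)>-1/4$. The Cauchy–Schwarz inequality gives
$$
Q\ge(\sqrt K-\sqrt F)^2\ge\tfrac12(K-2F).
$$
The virial theorem $2K=\langle yV'\rangle$ gives
$$
K-2F=\beta\langle y^2\rangle+\tfrac12\gamma\bar y\ge\bar y\left(X+\tfrac12\right).
$$
Hence $\beta Q\ge\frac12(X-p)(X+\frac12)>\frac14$, and (21) follows.

**2. Positivity of $\mathcal R$.** Where $J=0$, we have $\mathcal R=2\Gamma+6\xi-9\xi^2$. This is positive for $\xi\le1/2$. If $\Gamma\ge3/2$, it is at least $3(1-\xi)(1+3\xi)>0$ for all $r>0$.

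There remains the case $\Gamma<3/2$ and $0<r<\beta$. Put $t=\Gamma r/\beta<3/2$. Since $k>0$,
$$
R(r)\le-\ell+r(\beta^2+2k\beta+\lambda)=-\ell+(\Gamma-\ell)r/\beta\le t.
$$
By (16), the function $\delta=1-\nu$ satisfies
$$
r\delta'=\delta^2-\delta+R,\qquad \delta(0)=-p<0.
$$
The function $\bar\delta=t/(2-t)$ is a strict supersolution, because
$$
r\bar\delta'-(\bar\delta^2-\bar\delta+t)=\frac{t^2}{2-t}>0.
$$
Therefore $v$ has no node in $(0,\beta]$, and on this interval
$$
1-\nu<\bar\delta\le2t=2\Gamma h/\xi.
$$

With $\tau=2\xi-1\in(0,1)$ we have $J=\tau^2/2$, $J_\xi=2\tau$ and $h=(1-\tau)/2$. Thus
$$
2(\nu-1)\xi J_\xi\ge-4\Gamma\tau(1-\tau)\ge-\Gamma.
$$
The other terms of (24), apart from $2\Gamma$, are
$$
6\xi-9\xi^2=\tfrac34-\tfrac32\tau-\tfrac94\tau^2,\qquad
(2-\xi)\xi J_\xi=\tfrac32\tau+\tau^2-\tfrac12\tau^3,
$$
$$
-2J^2=-\tfrac12\tau^4,\qquad
-(\xi^2hJ)_{\xi\xi}=-\tfrac12-\tfrac32\tau+3\tau^2+5\tau^3.
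$$
Adding them, and using $18\tau^3-2\tau^4\ge16\tau^3\ge8\tau^2-\tau$, we obtain
$$
\mathcal R\ge\Gamma+\tfrac14\left(1-6\tau+7\tau^2+18\tau^3-2\tau^4\right)\ge\Gamma+\tfrac14\left(1-7\tau+15\tau^2\right).
$$
The last quadratic has negative discriminant, so $\mathcal R>0$.
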